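\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ptr}{\operatorname{ptr}}
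\newcommand{\Res}{\operatorname{Res}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Skein Modules of $S^1\times S^2$ in Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the skein module of $S^1\times S^2$ for the quantum group of an arbitrary simple Lie algebra. Over $\Q[v^{\pm1}]$ it is the sum of a free module of rank one and countably many copies of each cyclotomic field. Over $\Z[v^{\pm1}]$, with finitely many quantum integers inverted, it is a sum of explicit cyclic modules indexed by the dominant weights. For $\Sl_2$ nothing has to be inverted, and this is the theorem of Hoste and Przytycki.

For $\Sl_n$ webs we go further. We present the integral skein module by difference operators, decompose it away from finitely many maximal ideals of $\Z[v^{\pm1}]$, and find a basis over every field for every value of $v$.

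\vspace{1em}\noindent\textbf{Key words:} Skein modules, torsion, webs, tilting modules, transparent elements
\end{abstract}

\maketitle

\section{Introduction}

The representations of a quantum group can be used to colour ribbon graphs in any oriented $3$-manifold. Such graphs, taken modulo the relations that hold in a ball, form the skein module of the manifold. For $\Sl_2$ this is the Kauffman bracket skein module, up to the usual signs, and for $\Sl_n$ it is spanned by webs.

The construction makes sense over a ring of Laurent polynomials $\Z[v^{\pm1}]$. Most calculations in higher rank are nevertheless made over $\Q(v)$, where the category is semisimple and each strand can be split into irreducible colours. This discards the torsion, and with it the behaviour of the skein module at roots of unity.

\vspace{1em}\noindent
The manifold $S^1\times S^2$ shows how much can be lost. Hoste and Przytycki \cite{HP} proved in 1995 that for $\Sl_2$
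\begin{equation}\label{eq:HP}
\Sk(S^1\times S^2)\;\cong\;\Z[v^{\pm1}]\;\oplus\;\bigoplus_{k\ge1}\Z[v^{\pm1}]/(v^{2k+4}-1).
\end{equation}
Later, Gilmer and Zhong \cite{GZ} showed that the HOMFLYPT skein module of $S^1\times S^2$ becomes free of rank one when a suitable infinite set of scalars is inverted. Gunningham, Jordan and Safronov \cite{GJS} showed that the skein module is one-dimensional over $\Q(v)$ in every Lie type. Both results extend the first summand of \eqref{eq:HP}. To our knowledge, the torsion had not been determined for any simple Lie algebra other than $\Sl_2$.

\vspace{1em}\noindent
Here we extend \eqref{eq:HP} to every simple Lie algebra. For a dominant weight $\lambda$, let $\tl$ be the sum of $\lambda$ and all positive roots that are not orthogonal to it. The integer $2k+4$ is replaced by an integer $d_\lambda$ that measures the divisibility of $\tl$ (Definition~\ref{def:d}). We construct an explicit surjection
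\begin{equation}\label{eq:intro}
\Sk(S^1\times S^2)\longrightarrow\bigoplus_{\lambda\text{ dominant}}\Z[v^{\pm1}]/(v^{d_\lambda}-1),
\end{equation}
and prove that it is an isomorphism once an explicit finite set of quantum integers is inverted (Theorem~\ref{thm:main}). For $\Sl_2$ that set is $\{1\}$. Without inverting any quantum integer, we show in every type that
\[
\Q\otimes_\Z\Sk(S^1\times S^2)\;\cong\;\Q[v^{\pm1}]\;\oplus\;\bigoplus_{m\ge1}\big(\Q[v^{\pm1}]/(\phi_m)\big)^{\oplus\mathbb N},
\]
where $\phi_m$ is the $m$-th cyclotomic polynomial (Theorem~\ref{thm:rational}).

At small roots of unity the map \eqref{eq:intro} can have a kernel, already for $\Sl_3$. In type $A$ we identify these additional classes. Theorem~\ref{thm:typeA} decomposes the $\Sl_n$ skein module into explicit cyclic modules away from finitely many maximal ideals of $\Z[v^{\pm1}]$, and gives a basis over every field. Remark~\ref{rem:left} records what remains undecided over the integers.

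\vspace{1em}\noindent
Several of the tools have antecedents. The filtration of morphisms by highest weight is the cellular structure of Elias \cite{El} and of Andersen, Stroppel and Tubbenhauer \cite{AST}, and Elias and Lauda \cite{EL} used such filtrations to compute traces of categories. We measure skeins by weighted traces of intertwiners, in the manner of Etingof and Kirillov \cite{EK}. The components of \eqref{eq:intro} come from colours that are transparent at roots of unity. Transparency was discovered for $\Sl_2$ by Bonahon and Wong \cite{BW}, given a skein-theoretic proof by L\^e \cite{Le}, and extended to $\Sl_n$ in \cite{BH} and to $G_2$ in \cite{G2}. We prove the integral form of it that we need, in all types.

\vspace{1em}\noindent
Section~\ref{sec:tilting} fixes the ribbon category and computes the skein module of the solid torus. Section~\ref{sec:marked} describes the further relations that hold in $S^1\times S^2$ and proves a divisibility criterion for skeins with two boundary points. We deduce the results for general type in Section~\ref{sec:torsion}, and treat type $A$ in Section~\ref{sec:A}.

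\section{The Category of Tilting Modules}\label{sec:tilting}

\subsection{Weights}
Let $\g$ be a complex simple Lie algebra. We write $P\supseteq Q$ for its weight and root lattices, $P^+$ for the dominant weights, $\le$ for the dominance order, $\Phi^+$ for the positive roots, $\rho$ for their half sum and $W$ for the Weyl group. The simple roots are $\alpha_i$ and the fundamental weights are $\varpi_i$. The invariant form satisfies $(\alpha,\alpha)=2$ for short roots. Let $D$ be the least positive integer with $D(P,P)\subseteq\Z$, and put
\[
\A=\Z[v^{\pm1}],\qquad q=v^D,\qquad [k]=\frac{q^k-q^{-k}}{q-q^{-1}}.
\]
Quantum factorials $[k]!$ and binomial coefficients $\qb ma$ are formed from these as usual.

The group ring $\A[P]$ has basis $\{x^\beta\}$. For $\mu\in P$, let $\tau_\mu$ be its automorphism $x^\beta\mapsto q^{(\mu,\beta)}x^\beta$, and let $f(q^\mu)$ be the value of $f$ under $x^\beta\mapsto q^{(\mu,\beta)}$. Put $a_\beta=\sum_w\operatorname{sgn}(w)x^{w\beta}$ and $\delta=a_\rho$. The Weyl characters $\chi_\lambda=a_{\lambda+\rho}/\delta$ are a basis of $\Lambda=\A[P]^W$, and $\langle-,-\rangle$ is the bilinear form for which they are orthonormal. We write $m_\nu=\sum_{\beta\in W\nu}x^\beta$, so that $\langle f,m_\nu\rangle=\langle fm_{-\nu},1\rangle$.

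For $\lambda\in P^+$, let $W_\lambda$ be its stabiliser, $\Phi^+_\lambda$ the set of positive roots orthogonal to $\lambda$, and $\rho_\lambda$ their half sum.

\begin{definition}\label{def:d}
For $\lambda\in P^+$ set
\[
\tl=\lambda+2\rho-2\rho_\lambda,\qquad d_\lambda=\gcd\{2D(\tl,\mu):\mu\in P\}.
\]
\end{definition}

The weight $\tl$ is fixed by $W_\lambda$, and $d_0=0$. The elements $q^{2(\tl,\mu)}-1$ for $\mu\in P$ generate the ideal $(v^{d_\lambda}-1)$.

\begin{example}
For $\Sl_2$ and $\lambda=k\varpi_1\ne0$ we have $\tl=(k+2)\varpi_1$ and $d_\lambda=2k+4$. For $\Sl_3$ and $k,l>0$,
\[
d_{k\varpi_1}=d_{k\varpi_2}=2k+6,\qquad d_{k\varpi_1+l\varpi_2}=2\gcd(2k+l+6,\;k+2l+6).
\]
\end{example}

The shift from $\lambda$ to $\tl$ is explained by the lowest term of an orbit sum.

\begin{lemma}\label{lem:lowest}
We have $\langle\chi_\lambda,m_{\tl}\rangle=\pm1$, and $\langle\chi_\kappa,m_{\tl}\rangle=0$ unless $\kappa\ge\lambda$.
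\end{lemma}

\begin{proof}
Since $m_{\tl}$ is invariant,
\[
m_{\tl}\,\delta=\sum_{\beta\in W\tl}a_{\beta+\rho}=\sum_u\pm a_{\tl+u\rho},
\]
where $u$ runs over representatives of $W_\lambda\backslash W$. Choose them so that $(u\rho,\alpha)>0$ for all $\alpha\in\Phi^+_\lambda$. The weight $\rho+u\rho$ is the sum of the positive roots $\alpha$ with $(u\rho,\alpha)>0$. Hence $\tl+u\rho=\lambda+\rho+\gamma_u$, where $\gamma_u$ is the sum of those among them that lie outside $\Phi^+_\lambda$. Each term is therefore zero or $\pm a_{\kappa+\rho}$ with $\kappa\ge\lambda+\gamma_u$. Finally $\gamma_u=0$ for exactly one $u$, namely the product $w_\lambda w_0$ of the longest elements of $W_\lambda$ and $W$.
\end{proof}

\subsection{Tilting Modules}
Modules will be integrable weight modules for Lusztig's divided power quantum group over $\A$, with weight spaces $M[\beta]$, free of finite total rank. Let $\Delta(\lambda)$ and $\nabla(\lambda)$ be the Weyl and dual Weyl modules. A module is \emph{tilting} if it has both a $\Delta$-filtration and a $\nabla$-filtration. We use the following standard facts. For the first two see \cite{Do} and \cite[\S4]{Ro}, for the third see \cite[Ch.~27]{Lu} and \cite{Ka}, and for the last see \cite[Ch.~32]{Lu} and \cite{Tu}.

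\begin{enumerate}
\item[(T1)] $\Ext^1(M,N)=0$ if $M$ is $\Delta$-filtered and $N$ is $\nabla$-filtered.
\item[(T2)] For each $\lambda\in P^+$ there is a tilting module $T_\lambda$ with maps $\Delta(\lambda)\hookrightarrow T_\lambda\twoheadrightarrow\nabla(\lambda)$. The cokernel of the first is $\Delta$-filtered and the kernel of the second is $\nabla$-filtered, in both cases with highest weights less than $\lambda$.
\item[(T3)] Tensor products preserve each kind of filtration, and duality exchanges them.
\item[(T4)] Tilting modules form a ribbon category. The component of the braiding $c_{X,Y}$ from $X[\mu]\otimes Y[\beta]$ to $Y[\beta]\otimes X[\mu]$ is $q^{(\mu,\beta)}$ times the flip, and that of $c_{Y,X}^{-1}$ is $q^{-(\mu,\beta)}$ times the flip. On the simple module of highest weight $\lambda$ over $\Q(v)$, the twist $\theta$ acts by $q^{(\lambda,\lambda+2\rho)}$, and a meridian coloured by $X$ acts by $(\ch X)(q^{\pm2(\lambda+\rho)})$, the sign being its linking number.
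\end{enumerate}
We fix the modules $T_\lambda$, which need not be indecomposable.

\begin{lemma}\label{lem:factor}
Let $M$ be $\Delta$-filtered and $N$ be $\nabla$-filtered. Suppose that the highest weights in one of the two filtrations all lie in a set $\pi$. Then each morphism $f:M\to N$ is a sum of morphisms that factor through some $T_\kappa$ with $\kappa\in\pi$.
\end{lemma}

\begin{proof}
Suppose the hypothesis holds for $M$, and let $\Delta(\kappa)\subseteq M$ be the first step of its filtration. By (T1), the inclusion $\Delta(\kappa)\to T_\kappa$ extends to $p:M\to T_\kappa$, and $f|_{\Delta(\kappa)}$ extends to $i:T_\kappa\to N$. Then $f-ip$ factors through $M/\Delta(\kappa)$, and we conclude by induction. The other case is dual.
\end{proof}

\subsection{Skein Modules}
For an oriented $3$-manifold $M$, let $\Sk(M)$ be the $\A$-module spanned by isotopy classes of ribbon graphs in $M$ coloured by tilting modules, modulo the relations given by evaluation in embedded balls. For a commutative $\A$-algebra $R$, put $\Sk_R(M)=R\otimes_\A\Sk(M)$.

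Let $H=S^1\times D^2$. Cutting along a meridian disc identifies $\Sk(H)$ with the trace of the category, that is, with $\bigoplus_Y\End(Y)$ modulo the relations $[fg]=[gf]$. For $f\in\End(Y)$ put
\[
\ch f=\sum_\beta\tr\big(f|_{Y[\beta]}\big)\,x^\beta .
\]

\begin{lemma}\label{lem:torus}
The map $\ch$ is an isomorphism $\Sk(H)\to\Lambda$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:factor} and cyclicity, $\Sk(H)$ is spanned by endomorphisms of the modules $T_\lambda$. Such an endomorphism differs from a scalar by a map that kills $\Delta(\lambda)$, and this map is a sum of maps through modules $T_\kappa$ with $\kappa<\lambda$. By induction the identities of the $T_\lambda$ span $\Sk(H)$. Their characters are a basis of $\Lambda$.
\end{proof}

From now on we regard elements of $\Lambda$ as skeins in $H$, and hence in $S^1\times S^2$.

\section{The Marked Solid Torus}\label{sec:marked}

\subsection{Two Closures}
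Fix a tilting module $X$. We consider graphs in $H$ with two ends coloured by $X$ on the boundary.

\begin{definition}
Let $A_X$ be the quotient of $\bigoplus_Y\Hom(X\otimes Y,Y\otimes X)$, with $Y$ running over tilting modules, by the relations
\begin{equation}\label{eq:cyc}
[(b\otimes\id)\circ k]=[k\circ(\id\otimes b)]\qquad(k:X\otimes Y\to Y'\otimes X,\quad b:Y'\to Y).
\end{equation}
The product of $h:X\otimes Y\to Y\otimes X$ and $h':X\otimes Z\to Z\otimes X$ is $hh'=(\id_Y\otimes h')\circ(h\otimes\id_Z)$. The two \emph{closures} $A_X\to\Lambda$ are
\[
\cl^+(h)=\ch\ptr_X(c_{Y,X}\circ h),\qquad \cl^-(h)=\ch\ptr_X(c_{X,Y}^{-1}\circ h),
\]
where $\ptr_X$ is the left partial quantum trace.
\end{definition}

In pictures, with the vertical strand running around the solid torus,
\[
\cl^+(h)=\vcenter{\hbox{\begin{tikzpicture}[scale=0.6]
\draw[very thick] (0,-1.1)--(0,1.7);
\draw[white,line width=6pt] (-0.5,1.1)--(0.5,1.1);
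\draw[thick] (0.5,0)--(0.8,0) arc (-90:90:0.55)--(-0.8,1.1) arc (90:270:0.55)--(-0.5,0);
\draw[thick,fill=white] (-0.5,-0.45) rectangle (0.5,0.45);
\node at (0,0) {$h$};\node at (1.75,0.55) {\small$X$};\node at (0.4,-0.9) {\small$Y$};
\end{tikzpicture}}}
\qquad\qquad
\cl^-(h)=\vcenter{\hbox{\begin{tikzpicture}[scale=0.6]
\draw[thick] (0.5,0)--(0.8,0) arc (-90:90:0.55)--(-0.8,1.1) arc (90:270:0.55)--(-0.5,0);
\draw[white,line width=6pt] (0,0.8)--(0,1.4);
\draw[very thick] (0,-1.1)--(0,1.7);
\draw[thick,fill=white] (-0.5,-0.45) rectangle (0.5,0.45);
\node at (0,0) {$h$};\node at (1.75,0.55) {\small$X$};\node at (0.4,-0.9) {\small$Y$};
\end{tikzpicture}}}.
\]
The next statement is the usual handle sliding lemma in this notation.

\begin{lemma}\label{lem:slide}
The module $\Sk(S^1\times S^2)$ is the quotient of $\Lambda$ by the elements $\cl^+(h)-\cl^-(h)$, for all $X$ and all $h\in A_X$. It suffices to take $X$ from any set of modules that generates all tilting modules under tensor products, direct sums and direct summands.
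\end{lemma}

\begin{proof}
The complement of the circle $C=S^1\times\{\infty\}$ is an open solid torus. Graphs, and the balls in which relations take place, can be moved off $C$. A generic isotopy meets $C$ at finitely many times, and at each of them one edge passes through $C$. Hence $\Sk(S^1\times S^2)$ is the quotient of $\Sk(H)$ by these moves.

Suppose that the moving edge has colour $X$. The graphs before and after the move can be arranged to agree except for one arc, which runs along one or the other half of a zero-framed meridian of $\partial H$. Cut $H$ along a meridian disc that misses this meridian. The common part of the two graphs evaluates to some $h:X\otimes Y\to Y\otimes X$, and the graphs are its two closures. Conversely, the two closures of any $h$ are related by such a move.

For the last statement, cabling and inserting idempotents expresses every graph, and every move, in terms of edges with colours from the given set.
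\end{proof}

Any $g\in\Lambda$ can be written uniquely as $\sum_\kappa r_\kappa\ch T_\kappa$. Passing the strand $X$ on either side of a core coloured by $g$ gives two elements of $A_X$,
\[
g^+=\sum_\kappa r_\kappa\,[c_{X,T_\kappa}],\qquad g^-=\sum_\kappa r_\kappa\,[c_{T_\kappa,X}^{-1}].
\]

\begin{lemma}\label{lem:closure}
For $h\in A_X$, $g\in\Lambda$ and $\lambda\in P^+$,
\begin{enumerate}
\item[(a)] $\cl^\pm(hg^\mp)=\cl^\pm(h)\,g$;
\item[(b)] $\cl^\pm(\chi_\lambda^\pm)=(\ch X)(q^{\pm2(\lambda+\rho)})\,\chi_\lambda$;
\item[(c)] $\langle\cl^+(h),1\rangle=\langle\cl^-(h),1\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the hexagon identities, composing $c_{Y\otimes Z,X}$ with the product of $h$ and $c_{Z,X}^{-1}$ gives $(c_{Y,X}\circ h)\otimes\id_Z$. This and its mirror image prove (a). Part (b) is the action of a meridian in (T4).

For (c), extend scalars to $\Q(v)$. For $f\in\End(Y)$, the number $\langle\ch f,1\rangle$ is the trace of $f$ on the space of morphisms $s$ from $Y$ to the trivial module. By naturality of the braiding, composing $s$ with either partial trace gives $\ptr_X((s\otimes\id)\circ h)$. So the two partial traces act identically on that space.
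\end{proof}

\subsection{Trace Functions}
Given $h:X\otimes Y\to Y\otimes X$, take its component from $X\otimes Y[\beta]$ to $Y[\beta]\otimes X$. The ordinary trace of this component over $Y[\beta]$ is a weight-preserving $\A$-linear map $h_\beta:X\to X$.

\begin{definition}
The \emph{trace function} of $h$ is $\Psi(h)=\sum_\beta h_\beta\,x^\beta\in\End_\A(X)\otimes\A[P]$.
\end{definition}

This respects \eqref{eq:cyc}, and $\Psi(hh')=\Psi(h')\Psi(h)$. By (T4),
\begin{equation}\label{eq:gpm}
\Psi(g^\pm)\ \text{ acts on }X[\mu]\text{ as the scalar }\ \tau_\mu^{\pm1}g .
\end{equation}
For a finite lower set $\pi\subset P^+$, let $A_\pi\subseteq A_X$ be the span of the morphisms with $Y=T_\kappa$ for $\kappa\in\pi$. Applying Lemma~\ref{lem:factor} to $\id_Y$ shows that $A_X$ is the union of the $A_\pi$.

\begin{lemma}\label{lem:top}
Let $\lambda$ be maximal in $\pi$, and let $j\in\A$, possibly zero. If $h\in A_\pi$ and the coefficient of $x^\lambda$ in $\Psi(h)$ is divisible by $j$, then $h\in jA_\pi+A_{\pi\setminus\{\lambda\}}$.
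\end{lemma}

\begin{proof}
Elements of $A_{\pi\setminus\{\lambda\}}$ do not contribute to the coefficient of $x^\lambda$, so we may assume that $Y=T_\lambda$. Let
\[
\bar h:X\otimes\Delta(\lambda)\to\nabla(\lambda)\otimes X
\]
be the induced map, and let $y$ be the highest weight generator of $\Delta(\lambda)$.

We first show that $\bar h$ vanishes modulo $j$. Work over $\A/(j)$ and suppose that $\bar h\ne0$. The subspace $X\otimes y$ generates the source and is stable under the divided powers $E_i^{(r)}$. Let $\beta$ be maximal such that $\bar h(X\otimes y)$ has a nonzero projection to $\nabla(\lambda)[\beta]\otimes X$. Take $\xi\in\bar h(X\otimes y)$ with projection $\xi_\beta\ne0$. For $r>0$, the projection of $E_i^{(r)}\xi$ to $\nabla(\lambda)[\beta+r\alpha_i]\otimes X$ is $(E_i^{(r)}\otimes1)\xi_\beta$, up to an invertible diagonal operator. By maximality this is zero. As $\nabla(\lambda)$ is dual to a module generated by its highest weight vector, only its vectors of weight $\lambda$ are killed by every $E_i^{(r)}$, over any ring. Hence $\beta=\lambda$. But the projection to weight $\lambda$ is given by $h_\lambda$, which vanishes modulo $j$. This is a contradiction.

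Thus $\bar h=j\bar k$ for a morphism $\bar k$. By (T1) and (T3), $\bar k$ is induced by some $k:X\otimes T_\lambda\to T_\lambda\otimes X$. After subtracting $jk$ we may assume that $\bar h=0$.

Let $M=T_\lambda/\Delta(\lambda)$ and $N=\ker(T_\lambda\to\nabla(\lambda))$. Now $h$ maps $X\otimes\Delta(\lambda)$ into $N\otimes X$, and by (T1) this restriction extends to $h':X\otimes T_\lambda\to N\otimes X$. The difference $h''=h-h'$ factors through $X\otimes M$. By duality, $h'$ corresponds to a map from a tilting module to $N$, and $h''$ to a map from $M$ to a tilting module. Lemma~\ref{lem:factor} writes both as sums of maps through modules $T_\kappa$ with $\kappa<\lambda$. By \eqref{eq:cyc}, $h'$ and $h''$ lie in $A_{\pi\setminus\{\lambda\}}$.
\end{proof}

Removing maximal weights one at a time, we obtain the criterion on which the rest of the paper depends.

\begin{corollary}\label{cor:pure}
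Let $h\in A_X$. If $\Psi(h)$ is divisible by $j\in\A$, then $h\in jA_X$. In particular $\Psi$ is injective. If all dominant weights occurring in $\Psi(h)$ lie in a finite lower set $\pi$, then $h\in A_\pi$.\qed
\end{corollary}

\begin{corollary}\label{cor:transparent}
Let $\nu\in P$, and suppose that $j$ divides $q^{2(\nu,\mu)}-1$ for all $\mu\in P$. Then $m_\nu^+-m_\nu^-\in jA_X$ for every $X$.
\end{corollary}

\begin{proof}
By \eqref{eq:gpm}, the trace function acts on $X[\mu]$ as $\sum_{\beta\in W\nu}(q^{(\mu,\beta)}-q^{-(\mu,\beta)})x^\beta$. Each coefficient is divisible by $j$.
\end{proof}

\section{Torsion}\label{sec:torsion}

We bound the skein module from below by constructing invariants, and from above by exhibiting relations.

\subsection{Invariants}

\begin{lemma}\label{lem:F}
For each $\lambda\in P^+$, the map $f\mapsto\langle f,m_{\tl}\rangle$ induces a homomorphism
\[
F_\lambda:\Sk(S^1\times S^2)\to\A/(v^{d_\lambda}-1).
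\]
\end{lemma}

\begin{proof}
Put $m=m_{-\tl}$. For $h\in A_X$, parts (a) and (c) of Lemma~\ref{lem:closure} give
\[
\big\langle\cl^+(h)-\cl^-(h),\,m_{\tl}\big\rangle=\big\langle\cl^+(hm^-),1\big\rangle-\big\langle\cl^-(hm^+),1\big\rangle=\big\langle\cl^+\big(h(m^--m^+)\big),1\big\rangle .
\]
This is divisible by $v^{d_\lambda}-1$ by Corollary~\ref{cor:transparent}. Now apply Lemma~\ref{lem:slide}.
\end{proof}

\subsection{Relations}
Let $R$ be a commutative $\A$-algebra. The \emph{leading ideal} $L_\lambda\subseteq R$ consists of those $r$ for which $r\chi_\lambda$ lies in the span of $\{\chi_\kappa:\kappa<\lambda\}$ in $\Sk_R(S^1\times S^2)$.

\begin{lemma}\label{lem:relations}
The following hold in $\Sk_R(S^1\times S^2)$.
\begin{enumerate}
\item[(a)] $\big(q^{2(\lambda,\lambda+2\rho)}-1\big)\chi_\lambda=0$.
\item[(b)] $\big(g(q^{2(\lambda+\rho)})-g(q^{2\rho})\big)\chi_\lambda=0$ for all $g\in\Lambda$.
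\item[(c)] If $(\lambda,\alpha_i)>0$, then $q^{2(\tl,\varpi_i)}-1\in L_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $Y=X$ and $h=\theta_X\otimes\id$. The closures are $\ch\theta_X^2$ and $\ch X$. Hence the operator $\chi_\kappa\mapsto(q^{2(\kappa,\kappa+2\rho)}-1)\chi_\kappa$ sends each $\ch X$ to a relation, and these characters span $\Lambda$.

For (b), take $h=\chi_\lambda^+$. By Lemma~\ref{lem:closure} its closures are $(\ch X)(q^{2(\lambda+\rho)})\chi_\lambda$ and $(\ch X)(q^{2\rho})\chi_\lambda$. Again we extend linearly in $\ch X$.

For (c), let $X=T_{\varpi_i}$ and $Z=T_{\lambda-\varpi_i}$, and let $h$ be the product of $\id_{X\otimes X}$ and $c_{X,Z}$. Its closures are the characters of the endomorphisms $(\theta_X\otimes\id)\,c_{Z,X}\,c_{X,Z}$ and $\theta_X^{-1}\otimes\id$ of $X\otimes Z$. On the highest weight line these act by
\[
q^{(\varpi_i,\varpi_i+2\rho)+2(\varpi_i,\lambda-\varpi_i)}\qquad\text{and}\qquad q^{-(\varpi_i,\varpi_i+2\rho)}.
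\]
The ratio is $q^{2(\lambda+2\rho,\varpi_i)}$, which equals $q^{2(\tl,\varpi_i)}$ because $(\rho_\lambda,\varpi_i)=0$.
\end{proof}

For regular $\lambda$, part (c) already shows that $v^{d_\lambda}-1\in L_\lambda$. For other weights it leaves a finite ambiguity, which part (b) removes.

\begin{definition}\label{def:N}
Let $N_\g$ be the product of $\max_i(\varpi_i,2\rho)$ and the largest determinant of a proper principal submatrix of the Cartan matrix. The empty submatrix has determinant $1$, so $N_{\Sl_2}=1$.
\end{definition}

\begin{lemma}\label{lem:upper}
If $[N_\g]!$ is invertible in $R$, then $v^{d_\lambda}-1\in L_\lambda$ for all $\lambda\in P^+$.
\end{lemma}

\begin{proof}
We may assume that $\lambda\ne0$. Let $S$ be the localisation of $R/L_\lambda$ at a maximal ideal. We must show that the homomorphism $\zeta:P\to S^\times$ given by $\mu\mapsto q^{2(\tl,\mu)}$ is trivial. It is trivial on $\alpha_i$ if $(\lambda,\alpha_i)=0$, and on $\varpi_i$ otherwise, by Lemma~\ref{lem:relations}(c). These weights span a sublattice whose index $r$ is a proper principal minor of the Cartan matrix. Thus $\zeta^r=1$.

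Let $u=w_\lambda w_0$, so that $\lambda+\rho=\tl+u\rho$. Fix a fundamental weight $\varpi$ and put $z=\zeta(u\varpi)$. It suffices to show that $z=1$. By Lemma~\ref{lem:relations}(b) we have, in $S[t]$,
\[
\prod_{\mu\in W\varpi}\big(t-q^{2(\mu,\lambda+\rho)}\big)=\prod_{\mu\in W\varpi}\big(t-q^{2(\mu,\rho)}\big).
\]
The left side vanishes at $t=q^{2(u\varpi,\lambda+\rho)}=zq^{2(\varpi,\rho)}$. Therefore
\begin{equation}\label{eq:z}
(z-1)\prod_{\mu\in W\varpi,\ \mu\ne\varpi}\big(z-q^{-2k_\mu}\big)=0,
\end{equation}
where $k_\mu=(\varpi-\mu,\rho)$ is an integer between $1$ and $(\varpi,2\rho)$.

Suppose that $q^2\ne1$ in the residue field. If $z=q^{-2k_\mu}$ there, then $q^{2rk_\mu}=1$ and so $[rk_\mu]=0$, contrary to the hypothesis. Hence all factors of \eqref{eq:z} after the first are units, and $z=1$.

Suppose instead that $q^2=1$ in the residue field. Then \eqref{eq:z} gives $z=1$ there, so $1+z+\dots+z^{r-1}$ reduces to $r=\pm[r]$ and is a unit. As $z^r=1$, we again have $z=1$ in $S$.
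\end{proof}

\subsection{The Decomposition}
The two bounds are combined by a triangularity argument, which we will use again in type $A$.

\begin{lemma}\label{lem:triangular}
Suppose that for each $\lambda\in P^+$ we have an ideal $J_\lambda\subseteq R$ and an $R$-linear map $G_\lambda:\Sk_R(S^1\times S^2)\to R/J_\lambda$, such that $G_\lambda(\chi_\lambda)=\pm1$ and $G_\lambda(\chi_\kappa)=0$ unless $\kappa\ge\lambda$. Then $G=(G_\lambda)$ maps $\Sk_R(S^1\times S^2)$ onto $\bigoplus_\lambda R/J_\lambda$. If $J_\lambda\subseteq L_\lambda$ for all $\lambda$, it is an isomorphism.
\end{lemma}

\begin{proof}
Only finitely many dominant weights lie below a given one. So $G$ takes values in the direct sum, and it is onto by induction on $\lambda$. Suppose that $f=\sum_{\kappa\in\pi}r_\kappa\chi_\kappa$ lies in the kernel, where $\pi$ is a finite lower set. For $\lambda$ maximal in $\pi$ we have $G_\lambda(f)=\pm r_\lambda$, so $r_\lambda\in J_\lambda\subseteq L_\lambda$. Thus $f$ can be rewritten using only $\pi\setminus\{\lambda\}$, and by induction $f=0$.
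\end{proof}

\begin{theorem}\label{thm:main}
Let $\g$ be any simple Lie algebra and $R$ any commutative $\A$-algebra. The map
\[
F:\Sk_R(S^1\times S^2)\longrightarrow\bigoplus_{\lambda\in P^+}R/(v^{d_\lambda}-1),\qquad f\mapsto\big(\langle f,m_{\tl}\rangle\big)_\lambda,
\]
is surjective. It is an isomorphism if $[N_\g]!$ is invertible in $R$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:lowest}, \ref{lem:F} and \ref{lem:upper} supply the hypotheses of Lemma~\ref{lem:triangular}.
\end{proof}

For $\g=\Sl_2$ and $R=\A$ this is \eqref{eq:HP}. With rational coefficients, the isomorphism type can be found without any condition on the quantum integers.

\begin{theorem}\label{thm:rational}
For every simple Lie algebra $\g$, the module $\Sk(S^1\times S^2)$ is the direct sum of a free module spanned by the empty graph and a torsion module spanned by the $\chi_\lambda$ with $\lambda\neq0$. For $R=\Q[v^{\pm1}]$,
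\[
\Sk_R(S^1\times S^2)\;\cong\;R\;\oplus\;\bigoplus_{m\ge1}\big(R/(\phi_m)\big)^{\oplus\mathbb N}.
\]
Over any field, the skein module is infinite-dimensional if $v$ is a root of unity, and is one-dimensional otherwise.
\end{theorem}

\begin{proof}
The map $F_0$ takes values in $\A$. It sends $\chi_0$ to $1$ and every other $\chi_\lambda$ to $0$. By Lemma~\ref{lem:relations}(a), each of these others is killed by $v^k-1$ for some $k>0$. This proves the first statement, and the last one when $v$ is not a root of unity.

Over $\Q[v^{\pm1}]$ the polynomials $v^k-1$ are square-free. Hence the torsion is a countably generated semisimple module with simple summands of the form $R/(\phi_m)$.

It remains to see that each root of unity contributes infinitely often. If $\lambda=(km-2)\rho$ with $km>2$, then $\tl=km\rho$, and so $m$ divides $d_\lambda$. The surjectivity of $F$ now completes the proof, both for $\Q[v^{\pm1}]$ and for a field in which $v^m=1$.
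\end{proof}

\section{Type $A$ Webs}\label{sec:A}

Let $\g=\Sl_n$, so that $q=v^n$. We write $\A[P]=\A[x_1,\dots,x_n]/(x_1\cdots x_n-1)$ and identify a subset $I\subseteq\{1,\dots,n\}$ with the weight of $\prod_{i\in I}x_i$. The exterior power $V_a$ is tilting. It has a weight basis $\{b_I\}$ indexed by the subsets of size $a$.

We may take each $T_\lambda$ to be a tensor product of exterior powers. By Lemma~\ref{lem:factor}, every tilting module is then a summand of a sum of such products. Morphisms between these products are presented by webs \cite{CKM,El}, so $\Sk(M)$ is the skein module of $\Sl_n$ webs. In Lemma~\ref{lem:slide} we need only take $X=V_a$ with $0<a<n$.

\subsection{Difference Operators}
For $X=V_a$, a trace function is a diagonal matrix, which we view as a family $p=(p_I)_{|I|=a}$ of elements of $\A[P]$. Let $B_a$ be the algebra of \emph{equivariant} families, those with $p_{wI}=wp_I$ for $w\in W$. Such a family is determined by $p_{\varpi_a}$, which can be any element invariant under $S_a\times S_{n-a}$.

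\begin{lemma}\label{lem:image}
For $X=V_a$, the map $\Psi$ is an isomorphism $A_X\to B_a$.
\end{lemma}

\begin{proof}
It is injective by Corollary~\ref{cor:pure}. Let $\ell(J,K)$ be the number of pairs $(j,k)\in J\times K$ with $j<k$. The merge map sends $b_J\otimes b_K$ to $(-q)^{\ell(J,K)}b_{J\cup K}$ if $J$ and $K$ are disjoint, and to zero otherwise. The split map is a unit multiple of its transpose \cite[\S3]{CKM}. Consider the webs
\[
V_a\otimes V_r\to V_r\otimes V_{a-r}\otimes V_r\to V_r\otimes V_a\qquad\text{and}\qquad V_a\otimes V_r\to V_{a+r}\to V_r\otimes V_a .
\]
The coefficient of $b_J\otimes b_I$ in the image of $b_I\otimes b_J$ is nonzero exactly when $J\subseteq I$ for the first web, and when $J\cap I=\varnothing$ for the second. It is then a unit independent of $I$ and $J$, because $\ell(J,K)+\ell(K,J)=|J||K|$ for disjoint sets. Up to units, the trace functions are therefore the elementary symmetric polynomials $e_r(x_i:i\in I)$ and $e_r(x_i:i\notin I)$. These generate $B_a$, so $B_a$ lies in the image.

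For the converse we use induction on $\pi$. Let $h\in A_\pi$, let $\lambda$ be maximal in $\pi$, and let $(\gamma_I)$ be the coefficient of $x^\lambda$ in $\Psi(h)$. If $(\lambda,\alpha_i)=0$, then $T_\lambda[\lambda]$ is a trivial direct summand for the rank one subalgebra of $\alpha_i$. Hence the diagonal matrix $(\gamma_I)$ commutes with that subalgebra, and so $\gamma_I$ is constant on $W_\lambda$-orbits. It follows that
\begin{equation}\label{eq:orbit}
p_I=\sum_{w\in W/W_\lambda}\gamma_{w^{-1}I}\,x^{w\lambda}
\end{equation}
defines an element of $B_a$. By the first paragraph and Corollary~\ref{cor:pure}, $p=\Psi(h')$ for some $h'\in A_\pi$. L	emma~\ref{lem:top} with $j=0$ gives $h-h'\in A_{\pi\setminus\{\lambda\}}$, which completes the induction.
\end{proof}

For $p\in B_a$ define
\begin{equation}\label{eq:C}
C^\pm(p)=\sum_{|I|=a}k_I^\pm\;\tau_I^{\pm1}p_I,\qquad
k_I^\pm=\frac{\tau_I^{\pm2}\delta}{\delta}=\prod_{i\in I,\ j\notin I}\frac{q^{\pm1}x_i-q^{\mp1}x_j}{x_i-x_j}.
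\end{equation}
Since $\delta\,C^\pm(p)$ is an alternating Laurent polynomial, $C^\pm(p)$ lies in $\Lambda$. The coefficients $k_I^\pm$ are those of Macdonald's difference operators in the Schur case.

\begin{lemma}\label{lem:presentation}
For $X=V_a$ we have $\cl^\pm=C^\pm\circ\Psi$. Consequently, over $\Z[v^{\pm1}]$,
\[
\Sk(S^1\times S^2)=\Lambda\Big/\sum_{0<a<n}(C^+-C^-)B_a .
\]
\end{lemma}

\begin{proof}
We treat the sign $+$, the other being its mirror image. Identify $A_X$ with $B_a$ and put $\partial=\cl^+-C^+$. By Lemma~\ref{lem:closure}(a) and \eqref{eq:gpm}, $\partial(pg^-)=\partial(p)g$. Moreover
\[
C^+(\chi_\lambda^+)=\delta^{-1}\sum_I\tau_I^2a_{\lambda+\rho}=(\ch V_a)(q^{2(\lambda+\rho)})\,\chi_\lambda ,
\]
so Lemma~\ref{lem:closure}(b) shows that $\partial$ kills every product $f^+g^-$ with $f,g\in\Lambda$.

The map $p\mapsto\tau_{\varpi_a}p_{\varpi_a}$ identifies $B_a$ with $\A[P]^{S_a\times S_{n-a}}$. It sends $g^-$ to $g$, and it sends $(x_1+\dots+x_n)^+$ to a unit multiple of
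\[
y=q^2(x_1+\dots+x_a)+x_{a+1}+\dots+x_n.
\]
The stabiliser of $y$ in $W$ is exactly $S_a\times S_{n-a}$. By Galois theory, every invariant of this subgroup is a polynomial in $y$ over the fraction field of $\Lambda$. Thus for each $p\in B_a$ there is a nonzero $g\in\Lambda$ such that $pg^-$ lies in the span of the products above. Then $\partial(p)g=0$, and so $\partial(p)=0$.
\end{proof}

\subsection{Leading Ideals}
View $\lambda$ as a partition $(\lambda_1,\dots,\lambda_n)$ and divide $\{1,\dots,n\}$ into \emph{blocks}, the maximal intervals on which $\lambda_i$ is constant. If a block $b$ has size $n_b$ and contains $i$, put
\[
\tl_i=\lambda_i+\#\{j:\lambda_j<\lambda_i\}-\#\{j:\lambda_j>\lambda_i\},\qquad s_b=q^{(\{i\},\tl)}=v^{\,n\tl_i-|\lambda|}.
\]

\begin{definition}
Let $\mathfrak a_0=0$. For $\lambda\ne0$, let $\mathfrak a_\lambda\subseteq\A$ be the ideal generated by the elements
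\[
\qb{n_b}{a}\big(s_b^{2a}-1\big),\qquad b\text{ a block of }\lambda,\quad 1\le a\le n_b .
\]
\end{definition}

\begin{lemma}\label{lem:leadA}
For every $R$ we have $\mathfrak a_\lambda R\subseteq L_\lambda$.
\end{lemma}

\begin{proof}
Let $\lambda\neq0$, so that $n_b<n$. In \eqref{eq:orbit}, take $\gamma_I=1$ for the subsets of $b$ of size $a$, and $\gamma_I=0$ otherwise. Every weight of $\delta\,C^\pm(p)$ is at most $\lambda+\rho$, and the coefficient of $x^{\lambda+\rho}$ is
\[
\sum_{I\subseteq b,\ |I|=a}q^{\pm(I,\,\tl+2\rho_\lambda)}=s_b^{\pm a}\qb{n_b}{a}.
\]
The result follows from Lemma~\ref{lem:presentation}.
\end{proof}

If $[n-1]!$ is invertible, then $\mathfrak a_\lambda R=(v^{d_\lambda}-1)$. So in type $A$ we may replace $N_\g$ by $n-1$ in Theorem~\ref{thm:main}. In general $\mathfrak a_\lambda$ is smaller, and we need finer invariants than the $F_\lambda$.

\subsection{Invariants of One Block}
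Let $\Gamma_m$ be the ring of Laurent polynomials of degree zero in $x_1,\dots,x_m$ over $\A$. Formula \eqref{eq:C}, with $m$ in place of $n$, applies to equivariant families $(p_I)_{|I|=a}$ in $\Gamma_m$ for $0\le a\le m$. Here $\tau_I$ is the substitution $x_i\mapsto qx_i$ for $i\in I$. If $a$ is $0$ or $m$, both $C^+$ and $C^-$ are the identity on $\Gamma_m^{S_m}$.

We will twice use the following identity, valid for a root $\alpha$ with $k=(I,\alpha)$:
\begin{equation}\label{eq:shift}
(x^\alpha-2+x^{-\alpha})\cdot\frac{q^{\pm k}x^\alpha-q^{\mp k}}{x^\alpha-1}=\tau_I^{\pm1}\big(x^\alpha+x^{-\alpha}-q^k-q^{-k}\big).
\end{equation}
The product of the fractions on the left, over all positive roots, is $k_I^\pm$. The polynomial in brackets on the right does not depend on the sign.

\begin{lemma}\label{lem:block}
Let $S$ be a commutative $\A$-algebra that is a field or satisfies $mS+[m]S=S$. Let $t\in S$ satisfy $\qb ma(t^a-1)=0$ for $1\le a\le m$. Then there is an $\A$-linear map $\varepsilon:\Gamma_m^{S_m}\to S$ with $\varepsilon(1)=1$ and
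\[
t^a\,\varepsilon(C^+p)=\varepsilon(C^-p)
\]
for all $0\le a\le m$ and all equivariant families $(p_I)_{|I|=a}$ in $\Gamma_m$.
\end{lemma}

\begin{proof}
Note that $t^m=1$ and $[m](t-1)=0$. If $S$ is a field, then $t=1$ or $[m]=0$. Otherwise consider the ideals $(t-1)$ and $([m],\,1+t+\dots+t^{m-1})$. Their product is zero and their sum contains $m$ and $[m]$, so $S$ is the product of the two quotients. Hence it suffices to treat the cases $t=1$ and $[m]=0$. The required identity is automatic for $a=0$ and $a=m$.

If $t=1$, let $\varepsilon(f)$ be the coefficient of the trivial character in $f$. By \eqref{eq:shift}, $\delta^2(C^+p-C^-p)$ is a sum of terms $(\tau_I-\tau_I^{-1})f_I$ with $f_I\in\Gamma_m$, so its constant term is zero. For symmetric $f$, the constant term of $\delta^2f$ is $\pm m!$ times the coefficient of the trivial character. Thus the identity holds in $\A$, and therefore in $S$.

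If $[m]=0$, let $\varepsilon$ be evaluation at $\sigma_m=(q^{m-1},q^{m-3},\dots,q^{1-m})$. We first compute in $\Q(v)$. At this point $k_I^+$ vanishes unless $I=\{1,\dots,a\}$, and $k_I^-$ vanishes unless $I=\{m-a+1,\dots,m\}$. In each case the surviving value is $\qb ma$. Write $p_I=f\big((x_i)_{i\in I};(x_j)_{j\notin I}\big)$, with $f$ symmetric in each group of variables. Then
\begin{equation}\label{eq:eval}
(C^\pm p)(\sigma_m)=\qb ma\;f\big(q^{\pm(m-a+1)}\sigma_a\,;\;q^{\mp a}\sigma_{m-a}\big).
\end{equation}
For any integer $k$ and $1\le r\le a$,
\[
e_r(q^k\sigma_a)-e_r(q^{-k}\sigma_a)=(q^{kr}-q^{-kr})\qb ar
\]
is a multiple of $[r]\qb ar=[a]\qb{a-1}{r-1}$. The same holds with $m-a$ in place of $a$. Hence the two values of $f$ in \eqref{eq:eval} are congruent modulo $([a],[m-a])$. Both $[a]\qb ma$ and $[m-a]\qb ma$ are multiples of $[m]$, so $\varepsilon(C^+p)=\varepsilon(C^-p)$ in $S$. This element is a multiple of $\qb ma$, and so is killed by $t^a-1$.
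\end{proof}

\subsection{Restriction to a Levi Subgroup}
Fix $\lambda\ne0$, and let $Q_\lambda$ be the lattice spanned by $\Phi^+_\lambda$. Then $\A[Q_\lambda]=\bigotimes_b\Gamma_{n_b}$, with one factor for each block. Put
\[
\Omega=\prod_{\alpha\in\Phi^+\setminus\Phi^+_\lambda}(x^\alpha-2+x^{-\alpha}).
\]
For $f\in\Lambda$, let $\Res(f)$ be the sum of those terms of $x^{-\tl}\,\Omega f$ whose exponents lie in $Q_\lambda$. It belongs to $\A[Q_\lambda]^{W_\lambda}=\bigotimes_b\Gamma_{n_b}^{S_{n_b}}$.

\begin{lemma}\label{lem:res}
We have $\Res(\chi_\lambda)=1$, and $\Res(\chi_\kappa)=0$ unless $\kappa\ge\lambda$.
\end{lemma}

\begin{proof}
Observe that $x^{-\tl}\Omega=x^{-\lambda}\prod(1-x^{-\alpha})^2$. So a weight $\beta$ of $\chi_\kappa$ contributes only if $\beta=\lambda+\gamma+\gamma'$, where $\gamma\in Q_\lambda$ and $\gamma'$ is a sum of simple roots outside $\Phi_\lambda^+$. This condition is preserved by $W_\lambda$, so we may take $\beta$ dominant for $\Phi^+_\lambda$. For simple $\alpha\in\Phi^+_\lambda$ we then have $(\gamma,\alpha)=(\beta,\alpha)-(\gamma',\alpha)\ge0$. A dominant element of a root lattice is a sum of positive roots, so $\kappa\ge\beta\ge\lambda$. If $\kappa=\lambda$, only $\beta=\lambda$ contributes, and it contributes $1$.
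\end{proof}

\begin{theorem}\label{thm:typeA}
Let $\g=\Sl_n$. Let $R$ be a commutative $\A$-algebra that is a field, or in which $mR+[m]R=R$ for all $2\le m<n$. Then
\[
\Sk_R(S^1\times S^2)\;\cong\;\bigoplus_{\lambda\in P^+}R/\mathfrak a_\lambda R .
\]
If $R$ is a field, the skeins $\chi_\lambda$ with $\mathfrak a_\lambda R=0$ form a basis.
\end{theorem}

The hypothesis holds for $\Q[v^{\pm1}]$ and for $\Z[1/(n-1)!][v^{\pm1}]$. Each ring $\A/(m,[m])$ is finite, so it also holds for the localisations of $\A$ at all but finitely many maximal ideals.

\begin{proof}
We construct maps $G_\lambda$ as in Lemma~\ref{lem:triangular}, starting with $G_0=F_0$. For $\lambda\ne0$, put $S=R/\mathfrak a_\lambda R$. Each block has size less than $n$, so Lemma~\ref{lem:block} applies with $m=n_b$ and $t=s_b^2$. Let $\varepsilon_b$ be the resulting map, and set
\[
G_\lambda=\Big(\bigotimes_b\varepsilon_b\Big)\circ\Res:\Lambda\to S.
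\]
We claim that $G_\lambda(C^+p)=G_\lambda(C^-p)$ for $p\in B_a$.

Let $k^\pm_{I,\lambda}$ be the part of the product $k_I^\pm$ in which $i$ and $j$ lie in the same block. By \eqref{eq:shift},
\[
\Omega\,C^\pm(p)=\sum_Ik^\pm_{I,\lambda}\;\tau_I^{\pm1}(\omega_Ip_I),\qquad
\omega_I=\prod_{\alpha\in\Phi^+\setminus\Phi^+_\lambda}\big(x^\alpha+x^{-\alpha}-q^{(I,\alpha)}-q^{-(I,\alpha)}\big).
\]
Let $x^{\tl}f_I$ be the part of $\omega_Ip_I$ with exponents in $\tl+Q_\lambda$. The family $(f_I)$ is $W_\lambda$-equivariant. The functions $k^\pm_{I,\lambda}$ have degree zero for the grading by $P/Q_\lambda$, so
\begin{equation}\label{eq:levi}
\Res(C^\pm p)=\sum_Iq^{\pm(I,\tl)}\,k^\pm_{I,\lambda}\;\tau_I^{\pm1}f_I .
\end{equation}
A $W_\lambda$-orbit of subsets $I$ is specified by the numbers $a_b=|I\cap b|$. On such an orbit, $(f_I)$ is a sum of tensor products of equivariant families $f^b$ in the rings $\Gamma_{n_b}$, as one sees from the basis of orbit sums. One such product contributes $\bigotimes_bs_b^{\pm a_b}\,C^\pm(f^b)$ to \eqref{eq:levi}. By Lemma~\ref{lem:block},
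\[
s_b^{a_b}\,\varepsilon_b(C^+f^b)=s_b^{-a_b}\,\varepsilon_b(C^-f^b)
\]
for each $b$, which proves the claim.

By Lemma~\ref{lem:presentation}, $G_\lambda$ induces a map on $\Sk_R(S^1\times S^2)$. Lemmas~\ref{lem:res} and \ref{lem:leadA} give the remaining hypotheses of Lemma~\ref{lem:triangular}, and the decomposition follows. Over a field, the stated skeins span by Lemma~\ref{lem:leadA}, and they are independent by the triangularity of the maps $G_\lambda$.
\end{proof}

\begin{example}\label{eg:sl3}
Let $n=3$. For regular $\lambda$ we have $\mathfrak a_\lambda=(v^{d_\lambda}-1)$, while for $k>0$
\[
\mathfrak a_{k\varpi_1}=\mathfrak a_{k\varpi_2}=(v^{2k+6}-1)\cdot\big(v^{2k+6}+1,\;v^6+1\big).
\]
Over $\Q[v^{\pm1}]$ the second factor is the unit ideal if $k$ is odd, and is generated by $v^{2\gcd(k,3)}+1$ if $k$ is even. Thus at $v=\sqrt{-1}$ the skein $\chi_{2\varpi_1}$ belongs to the basis, although $v^{d_{2\varpi_1}}=-1$. In particular, the map $F$ of Theorem~\ref{thm:main} is not injective for every $R$.
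\end{example}

\begin{example}\label{eg:two}
Again let $n=3$, and take $p\in B_1$ with $p_{\{1\}}=x_2^2x_3^{-2}+x_2^{-2}x_3^2$. Then $\tau_Ip_I=p_I$, and
\[
k^+_{\{1\}}-k^-_{\{1\}}=(q^2-q^{-2})\,\frac{x_1^2-x_2x_3}{(x_1-x_2)(x_1-x_3)}.
\]
Summing over the three subsets gives the relation $(q^4-1)(\chi_{3\varpi_1}-\chi_{3\varpi_2})=0$. Over $\A$, the element $q^4-1$ does not lie in $\mathfrak a_{3\varpi_1}=(q^4-1)\cdot(2,\,q^2+1)$. So no triangular map $G_{3\varpi_1}$ with values in $\A/\mathfrak a_{3\varpi_1}$ exists, and the construction above does need a hypothesis on $R$.
\end{example}

\begin{remark}\label{rem:left}
The isomorphism type over $\Q[v^{\pm1}]$ is settled in every Lie type by Theorem~\ref{thm:rational}. Over $\Z[v^{\pm1}]$, two cases remain undecided. In type $A$, at the finitely many exceptional maximal ideals, we have the presentation of Lemma~\ref{lem:presentation} and a basis over the residue field, but no decomposition over the local ring. In the other types we have not determined the kernel of $F$, each element of which is killed by a power of $[N_\g]!$.
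\end{remark}

\end{document}
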